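\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\let\De=\Delta
\let\eps=\varepsilon
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Riesz transforms and surgery along non-compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a complete Riemannian manifold $M$ and its non-negative Laplacian $\De=d^*d$. Throughout the paper, manifolds are smooth, complete and without boundary. They may have countably many components, all of which are non-compact. The identity $\|df\|_2=\|\De^{1/2}f\|_2$ makes the Riesz transform
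$$R=d\De^{-1/2}$$
bounded on $L^2$, and Strichartz \cite{St} asked on which manifolds it is bounded on $L^p$. For $1<p\le2$ this is now known to be true on all of them \cite{CJLL}. For $p>2$ it can be destroyed by a single neck: on $\R^n\#\R^n$, $n\ge3$, the Riesz transform is bounded exactly for $1<p<n$ (\cite{CD,CCH}). Carron, Coulhon and Hassell therefore asked under which conditions $L^p$ boundedness survives a gluing or a perturbation \cite[\S8]{CCH}. The first general answer was the following.

\begin{known}[Carron \cite{Ca1}]
Suppose that $M_0$ has a lower Ricci bound and positive injectivity radius, and satisfies the Sobolev inequality $\|f\|_{2\nu/(\nu-2)}\le C\|df\|_2$ for some $\nu>3$. For $\nu/(\nu-1)<p<\nu$, the $L^p$ boundedness of $R$ passes from $M_0$ to every manifold which is isometric, outside a compact set, to finitely many copies of $M_0$.
\end{known}

Devyver \cite{De}, still under a Sobolev inequality and a lower Ricci bound, recognised that $p$-hyperbolicity is what matters in the restriction $p<\nu$, and he removed this restriction for manifolds with one end. Gluing under volume doubling and Gaussian bounds is studied in \cite{Ji}, ends of different dimensions in \cite{HS,HNS}, and the reverse inequality in \cite{He1}. In all these gluing theorems the manifold is modified on a \emph{compact} set. Non-compact perturbations are allowed in \cite{CDu,JL}, but there the topology is fixed. Gluing along unbounded sets has been studied for the heat kernel \cite{GI,DS}.

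We give here a necessary and sufficient condition for the boundedness of $R$ to survive a surgery along a non-compact set. The surgery may involve infinitely many pieces and infinitely many necks, and the only standing assumption is a pair of $L^2$ inequalities.

We say that $M$ is obtained from $M_0$ by \emph{surgery} if the two manifolds have a closed set $E$ in common, together with an open neighbourhood of $E$ and its metric. Thus $M_0\setminus E$ is removed and $M\setminus E$ is inserted. On each of the two manifolds let $\delta$ be the minimum of $1$ and the distance to the complement of $E$. These two functions agree on $E$. We assume that $\delta$ is non-constant on every component of $M_0$, since other components play no role. The \emph{collar} and the \emph{modified region} are
$$A=\{x\in E:\delta(x)<1\},\qquad \Omega=\{x\in M:\delta(x)<1\}.$$
The surgery is called \emph{transient} if the bottom $\lambda_1(\Omega)$ of the Dirichlet spectrum of $\Omega$ is positive and
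\begin{equation}\label{T}\tag{$T$}
\forall f\in C_0^\infty(M_0),\qquad \int_Af^2\le C\int_E|df|^2 .
\end{equation}
A basic example of \eqref{T} is the complement $E$ of a tube around a subspace of $\R^n$ of codimension at least $3$. Our main result is:

\begin{theo}\label{main}
Let $2<p<\infty$. Let $M$ be obtained from $M_0$ by a transient surgery, and suppose that the Riesz transform of $M_0$ is bounded on $L^p$. Then the Riesz transform of $M$ is bounded on $L^p$ if and only if the following two conditions hold.
\begin{itemize}
\item[$(L_p)$] The local Riesz transform $d(1+\De)^{-1/2}$ of $M$ is bounded on $L^p$.
\item[$(S_p)$] There is a constant $C$ such that, for every $f\in C_0^\infty(M_0)$, some compactly supported $F\in W^{1,p}(M)$ satisfies
$$F=f\ \text{ on }\{\delta\ge1/2\},\qquad \int_M|dF|^p\le C\int_{M_0}|df|^p .$$
\end{itemize}
\end{theo}

Condition $(L_p)$ concerns small scales only. It holds when the Ricci curvature of $M$ is bounded below \cite{Ba}. In the situation of the theorem it is even enough that $\Omega$ be isometric to an open subset of a manifold with such a bound (Lemma \ref{local}). The real condition is $(S_p)$, in which no operator appears. It says that \emph{the surgery creates no shortcut for the $p$-energy}.

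The theorem requires no curvature bound, no doubling property, no Sobolev inequality and no heat kernel estimate, and there is no loss in the exponent. The bound obtained for $R$ depends only on $p$ and on the constants in the hypotheses.

For a compact surgery with $\partial E$ smooth, transience means that every component of $E$ is non-parabolic, and $(L_p)$ is automatic. The Sobolev inequality above makes every end non-parabolic. For $2<p<\nu$ it also gives $\|f\|_{p\nu/(\nu-p)}\le C\|df\|_p$, hence $(S_p)$ with $F=\min(1,2\delta)f$. So Theorem \ref{main} contains the case $p>2$ of Carron's theorem.

For connected sums the criterion becomes explicit. Let $\dim M_0=n\ge2$. Call a set $Z\subset M_0$ \emph{admissible} if the balls $B(z,4)$, $z\in Z$, are disjoint domains of normal coordinates, in which the metric is uniformly equivalent to the Euclidean one and uniformly bounded in $C^2$. The radius $4$ is only a normalisation, and nothing is required outside these balls.

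To \emph{attach handles along $Z$}, we split $Z$ into pairs $\{x,y\}$, delete $B(x,\frac12)$ and $B(y,\frac12)$, and join the two boundary spheres by a tube. We call $x$ and $y$ the feet of the handle. The tube and the two adjacent annuli form a cylinder $\mathbb S^{n-1}\times(-4,4)$. We require the smooth metrics on these cylinders to be uniformly equivalent to the product metric and uniformly bounded in $C^2$.

Let $f_z$ be the mean of $f$ on $B(z,2)\setminus B(z,\frac32)$. For $Y\subset Z$ let $\tau_r(Y)\in[0,\infty]$ be the best constant in
$$\forall f\in C_0^\infty(M_0),\qquad \sum_{z\in Y}|f_z|^r\le\tau_r(Y)\int_{M_0}|df|^r .$$
By Maz'ya's capacitary inequality \cite{Ma}, $\tau_r(Z)$ is finite exactly when the $r$-capacity of any union of $m$ of the balls $B(z,2)$ is at least $cm$, with $c>0$ fixed. For a single point this is $r$-hyperbolicity.

\begin{theo}\label{handles}
Let $2<p<\infty$, and let $M$ be obtained from $M_0$ by attaching handles along an admissible set $Z$ which meets every component.
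\begin{enumerate}
\item[i)] Suppose $\tau_2(Z)<\infty$. The Riesz transform is bounded on $L^p(M)$ if and only if it is bounded on $L^p(M_0)$ and
\begin{equation}\label{pairs}
\forall f\in C_0^\infty(M_0),\qquad\sum_{\text{pairs }\{x,y\}}|f_x-f_y|^p\le C\int_{M_0}|df|^p .
\end{equation}
If no handle has both feet on the same component, \eqref{pairs} is equivalent to $\tau_p(Z)<\infty$.
\item[ii)] If the Riesz transform is bounded on $L^p(M_0)$ and $\tau_p(Z)<\infty$, then $\tau_2(Z)<\infty$, and the Riesz transform is bounded on $L^p(M)$.
\end{enumerate}
\end{theo}

We can also determine the sets along which every gluing preserves boundedness. Here the set is not assumed to be transient. The assumption made on its individual points follows from any Sobolev inequality with $\nu>2$.

\begin{theo}\label{capacity}
Let $2<p<\infty$, and let $N$ be a connected manifold whose Riesz transform is bounded on $L^p$. Let $Z\subset N$ be admissible, with $\sup_{z\in Z}\tau_2(\{z\})<\infty$. The following are equivalent.
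\begin{enumerate}
\item[i)] $\tau_p(Z)<\infty$.
\item[ii)] The Riesz transform is bounded on $L^p$ on every manifold built from at most countably many copies of $N$ by attaching handles with feet in the copies of $Z$.
\item[iii)] For every non-empty $Y\subset Z$ it is bounded on $L^p(N\#_YN)$, where $N\#_YN$ consists of two copies of $N$ joined by one handle at each point of $Y$.
\end{enumerate}
\end{theo}

The motivation of \cite{Ca1} was a conjecture on finite connected sums of nilpotent Lie groups. With infinitely many necks, the critical exponent becomes the codimension of the set of necks.

\begin{coro}\label{nil}
Let $N$ be a simply connected nilpotent Lie group of dimension at least $3$, with a left invariant metric and volume growth of degree $\nu$. Let $Z\subset N$ be admissible and put $n_Z(\rho)=\sup_x\#(Z\cap B(x,\rho))$. Suppose that $n_Z(\rho)\le C\rho^s$ for $\rho\ge1$, where $0\le s<\nu-2$.
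\begin{enumerate}
\item[i)] On all the manifolds of Theorem \ref{capacity} ii), the Riesz transform is bounded on $L^p$ for $1<p<\nu-s$. If also $n_Z(\rho)\ge c\rho^s$, it is unbounded on $L^p(N\#_ZN)$ for $p>\nu-s$.
\item[ii)] Let $M$ be obtained from one copy of $N$ by attaching handles along $Z$, and let $\nu\le p<\infty$. The Riesz transform is bounded on $L^p(M)$ if and only if the distances in $N$ between the two feet of a handle are bounded.
\end{enumerate}
\end{coro}

Some manifolds of infinite topological type were previously accessible through their curvature. This is the case under quadratic decay \cite{Ca2}. More generally, He \cite{He2} has shown that $R$ is bounded on $L^p$ whenever a fractional Hardy inequality holds at the scale of the negative part of the Ricci curvature. That approach is suited to flat summands, but not to non-abelian nilpotent groups, whose curvature does not decay.

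Theorem \ref{main} has two restrictions: the collar has a fixed width, and \eqref{T} is assumed. Without \eqref{T} the criterion is false. Indeed, take $M=\R^n$ and $E=\{|x_1|\ge1\}$, and let $M_0$ be two copies of $\R^n$, each containing one half of $E$. A bump function $f$ of width $\rho\gg1$ on the first copy has $\int|df|^p\simeq\rho^{n-p}$, while $\int|dF|^p\ge c\rho^{n-1}$ for every extension $F$. So $(S_p)$ fails although $R$ is bounded.

As in \cite{Ca1}, we compare $M$ with its model through cut-off functions. Following Auscher and Coulhon \cite{AC}, we split the problem into a reverse inequality and an estimate for the projection onto exact forms. The reverse inequality comes from a Green identity on the collar; an identity of this kind was used by He \cite{He1} for compact gluings. On a non-compact collar, neither the decay given by a Sobolev inequality nor Rellich's theorem controls the errors. Our main observation is that the $L^2$ inequality \eqref{T} gives $L^p$ and $L^{p'}$ estimates for the resolvent on the collar, integrated in the spectral parameter, whose exponents are exactly those needed by this identity.

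\section{Analytic preliminaries}

From now on $2<p<\infty$ and $q=p/(p-1)$. Functions are real valued. Operators are defined on $L^2$, and their $L^r$ bounds are meant on $L^2\cap L^r$. We put
$$G_k=(\De+k^2)^{-1},\qquad k>0 .$$
The operator $R$ is the partial isometry for which $d=R\De^{1/2}$, so $R^*d=\De^{1/2}$. By completeness, $C_0^\infty$ is dense in $W^{1,2}\cap W^{1,r}$ for $1<r<\infty$. We use three known results, valid on every manifold.

\begin{itemize}
\item[(a)] $R$ is bounded on $L^q$, with a bound depending only on $q$ \cite{CJLL}.
\item[(b)] If $m$ is bounded and holomorphic on $\{|\arg z|<3\pi/4\}$, then $\|m(\De)\|_{r\to r}\le C_r\sup|m|$ for $1<r<\infty$ \cite{Co}.
\item[(c)] (The Stroock--Varopoulos inequality, see \cite{LS}.) If $1<r<\infty$ and $u\ge0$ lies in the $L^r$ domain of $\De$, then $u^{r/2}\in W^{1,2}$ and
$$\frac{4(r-1)}{r^2}\int|d(u^{r/2})|^2\le\int u^{r-1}\De u .$$
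\end{itemize}

\subsection{Local estimates}
If a manifold satisfies $(L_p)$, then by (a) and (b) the operators $dG_k^{1/2}$, $k\ge1$, are uniformly bounded on $L^p$ and on $L^q$. By duality and composition, for $r\in\{q,2,p\}$ and $k\ge1$ the $L^r$ operator norms satisfy
\begin{equation}\label{res}
\|dG_k^{1/2}\|+k^2\|G_k\|+k\|dG_k\|+k\|G_kd^*\|+\|dG_kd^*\|\le C .
\end{equation}
The resolvent identity then shows that $G_k$ and $G_kd^*$ map $L^r$ into $W^{1,r}$ for every $k>0$. If $R$ is bounded on $L^p$, the same argument gives \eqref{res} for \emph{all} $k>0$, and in particular $(L_p)$.

For a Lipschitz function $\eta$ we have, in the weak sense,
\begin{equation}\label{leib}
\begin{split}
\De(\eta u)&=\eta\De u-\la d\eta,du\ra+d^*(u\,d\eta),\\
\eta\, d^*X&=d^*(\eta X)+\la d\eta,X\ra .
\end{split}
\end{equation}

\begin{lem}\label{cacc}
Let a manifold satisfy $(L_p)$, and let $r\in\{p,q\}$. Suppose that $u\in W^{1,2}\cap W^{1,r}$ and $\De u=g+d^*X$ with $g,X\in L^2\cap L^r$. If $D$ contains the open $\frac14$-neighbourhood of $D'$, then
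$$\|du\|_{L^r(D')}\le C\left(\|u\|_{L^r(D)}+\|g\|_{L^r(D)}+\|X\|_{L^r(D)}\right).$$
\end{lem}

\begin{proof}
Let $\Lambda$ be the sum in parentheses. Let $D_s$ be the open $s$-neighbourhood of $D'$, and put $\Phi(s)=\|du\|_{L^r(D_s)}$. For $0<s<s+\eps\le\frac14$ choose $0\le\eta\le1$, equal to $1$ on $D_s$ and to $0$ outside $D_{s+\eps}$, with $|d\eta|\le1/\eps$. By \eqref{leib},
$$\eta u=G_k\big(\eta g+k^2\eta u+\la d\eta,X-du\ra\big)+G_kd^*(\eta X+u\,d\eta).$$
For $k\ge1$, \eqref{res} gives, with some $C_1\ge1$,
$$\Phi(s)\le\frac{C_1}{k\eps}\Phi(s+\eps)+C\Big(k+\frac1\eps\Big)\Lambda .$$
The choice $k=4C_1/\eps$ yields $\Phi(s)\le\frac14\Phi(s+\eps)+C\Lambda/\eps$. We iterate this from $s=\frac18$, with the steps $\eps_j=2^{-j-4}$, $j\ge0$, and obtain
$$\Phi(1/8)\le4^{-m}\|du\|_r+C\Lambda\sum_{j<m}2^{-j}.$$
Let $m\to\infty$.
\end{proof}

\begin{lem}\label{local}
Let $M$ be obtained from $M_0$ by surgery, and let $\Omega$ be isometric to an open subset of a manifold $M_1$. If $M_0$ and $M_1$ satisfy $(L_p)$, so does $M$.
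\end{lem}

\begin{proof}
Choose Lipschitz functions $\chi_0,\chi_1$ of $\delta$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=0$ for $\delta\le\frac14$ and $\chi_1=0$ for $\delta\ge\frac34$. Since $M$ is complete, $\delta$ tends to $1$ along every path of finite length which leaves all compact subsets of $\Omega$. So $\chi_1$, extended by zero, is Lipschitz on $M_1$. Let $G_k^i$ be the resolvent of $M_i$. For a function $g$ and a $1$-form $X$ on $M$, put
$$u_i=G_k^i\big(k\chi_ig+d^*(\chi_iX)\big),\qquad P_k(g,X)=\chi_0u_0+\chi_1u_1 .$$
By \eqref{leib} and $\sum\chi_i\,d\chi_i=0$,
$$(\De+k^2)P_k(g,X)=k(g+g')+d^*(X+X'),$$
where
$$(g',X')=Q_k(g,X):=\Big(-\frac1k\sum_i\la d\chi_i,du_i\ra,\ \sum_iu_i\,d\chi_i\Big).$$
By \eqref{res}, $\|dP_k\|\le C$ and $\|Q_k\|\le C/k$ for $k\ge1$, both on $L^2\times L^2$ and on $L^p\times L^p$. So for $k$ larger than some $k_0\ge1$, the Neumann series for $(1+Q_k)^{-1}$ converges in both spaces, and $kG_kg=P_k(1+Q_k)^{-1}(g,0)$. Hence
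$$\Big\|d\Big(G_k-\sum_i\chi_iG_k^i\chi_i\Big)\Big\|_{p\to p}\le Ck^{-2},\qquad k> k_0 .$$
We take $k=(k_0^2+s^2)^{1/2}$ and integrate over $s>0$. This shows that $dG_{k_0}^{1/2}$ differs from $\sum_id\circ\chi_i(G^i_{k_0})^{1/2}\chi_i$ by an operator bounded on $L^p$. The sum is bounded on $L^p$ by \eqref{res}, and (b) allows us to replace $k_0$ by $1$.
\end{proof}

\subsection{Estimates for the resolvent on a transient set}
Let $D$ be a measurable subset of a manifold $N$, with interior points in every component, such that
\begin{equation}\label{trace}
\forall f\in C_0^\infty(N),\qquad\int_Df^2\le C\int_N|df|^2 .
\end{equation}
Then every component is non-parabolic and $\De$ has no $L^2$ kernel. The completion $H(N)$ of $C_0^\infty(N)$ for the norm $\|df\|_2$ is a subspace of $W^{1,2}_{\rm loc}$. It contains $W^{1,2}$, it is stable under composition with Lipschitz maps vanishing at $0$, and \eqref{trace} holds on it. We extend $\De^{1/2}$ to $H(N)$ by the formula $\De^{1/2}f=R^*df$.

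The operator $RR^*$ is the orthogonal projection onto $dH(N)$. By the spectral theorem, for $X\in L^2$,
\begin{equation}\label{limit}
dG_kd^*X=R\,\De G_k\,R^*X\longrightarrow RR^*X\quad\text{in }L^2\text{ as }k\to0 .
\end{equation}

\begin{lem}\label{smooth}
Assume \eqref{trace}. There is a constant $C$ such that, for all $k>0$, $g\in L^2\cap L^p$ and $f\in W^{1,2}$,
\begin{gather}
\|\one_DG_k\one_D\|_{p\to p}+\|G_k^{1/2}\one_D\|_{p\to p}\le C,\label{s1}\\
\|f\|_{L^q(D)}\le C\|\De^{1/2}f\|_q,\label{s2}\\
\int_0^\infty\Big(k^{2/q}\|G_kg\|_{L^p(D)}\Big)^p\frac{dk}k\le C\|g\|_p^p,\label{s3}\\
\int_0^\infty\Big(k^{1+2/p}\|G_kf\|_{L^q(D)}\Big)^q\frac{dk}k\le C\|\De^{1/2}f\|_q^q .\label{s4}
\end{gather}
\end{lem}

\begin{proof}
Let $1<r<\infty$. By (c) and \eqref{trace}, every $u\ge0$ in the $L^r$ domain of $\De$ satisfies
\begin{equation}\label{SV}
\int_Du^r\le C\int_Nu^{r-1}\De u .
\end{equation}
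Take $r=p$ and $u=G_k(\one_D|g|)$. Then $\De u\le\one_D|g|$, and H\"older's inequality gives $\|u\|_{L^p(D)}\le C\|g\|_p$. This bounds the first term of \eqref{s1}.

Next take $u=e^{-t\De}h$ with $0\le h\in C_0^\infty$. The integral on the right of \eqref{SV} equals $-\frac1r\frac d{dt}\|u\|_r^r$. Integrating in $t$, we get
\begin{equation}\label{heat}
\int_0^\infty\|e^{-t\De}h\|_{L^r(D)}^r\,dt\le C\|h\|_r^r .
\end{equation}
By positivity and density this holds for all $h\in L^r$.

For $h\in L^2\cap L^q$ put $b(t)=\|e^{-t\De}h\|_{L^q(D)}$. We have $b\le\|h\|_q$, and $t^{-1/2}\in L^p(1,\infty)$ because $p>2$. So \eqref{heat} gives
$$\|G_k^{1/2}h\|_{L^q(D)}\le\int_0^\infty b(t)\frac{dt}{\sqrt{\pi t}}\le C\|h\|_q .$$
Duality completes the proof of \eqref{s1}. Taking $h=\De^{1/2}f$ and letting $k\to0$, we get \eqref{s2}.

Put $a(t)=\|e^{-t\De}g\|_{L^p(D)}$. Then
$$k^{2/q}\|G_kg\|_{L^p(D)}\le\int_0^\infty(k^2t)^{1/q}e^{-k^2t}\;t^{1/p}a(t)\,\frac{dt}t .$$
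By \eqref{heat}, $t^{1/p}a(t)$ has norm at most $C\|g\|_p$ in $L^p(dt/t)$. Young's inequality on the multiplicative group $\R_+$ gives \eqref{s3}.

Finally, for $\lambda>0$ we have $\lambda^{-1/2}(\lambda+k^2)^{-1}=\int_0^\infty m_k(t)e^{-t\lambda}dt$, where
$$0\le m_k(t)=\int_0^te^{-k^2(t-s)}\frac{ds}{\sqrt{\pi s}}\le\frac{C\sqrt t}{1+k^2t}.$$
With $h=\De^{1/2}f$, the spectral theorem shows that $G_kf$ is the $L^2$ limit of $\int_0^Tm_k(t)e^{-t\De}h\,dt$ as $T\to\infty$. Therefore
$$k^{1+2/p}\|G_kf\|_{L^q(D)}\le C\int_0^\infty\frac{(k^2t)^{\frac12+\frac1p}}{1+k^2t}\;t^{1/q}b(t)\,\frac{dt}t .$$
The kernel is integrable for $dt/t$, since $\frac12+\frac1p<1$. Young's inequality and \eqref{heat} give \eqref{s4}.
\end{proof}

\section{Proof of the main theorem}

Let $M$ be obtained from $M_0$ by a transient surgery. The operators of $M_0$ are written $\De_0$, $R_0$, $G_k^0$. We fix the cut-off function
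$$\chi=\min\big(1,(4\delta-1)_+\big),$$
whose differential is supported in $A'=\{\frac14\le\delta\le\frac12\}$. Lemma \ref{cacc} will be applied to the pair $(D',D)=(A',A)$ on both manifolds, and to the pair $(\{\delta\le\frac12\},\Omega)$ on $M$.

Every function in $C_0^\infty(M_0)$ agrees near $E$ with a function in $C_0^\infty(M)$, and conversely. So \eqref{T} also holds for $f\in C_0^\infty(M)$. For such an $f$, the assumption $\lambda_1(\Omega)>0$ gives
$$\|f\|_{L^2(M\setminus E)}\le\|(1-\delta)f\|_2\le C\big(\|df\|_2+\|f\|_{L^2(A)}\big).$$
Hence \eqref{trace} holds with $D=A$ on $M_0$ and with $D=\Omega$ on $M$. It follows that multiplication by $\chi$ or by $\delta$ is continuous from each of the spaces $H(M_0)$, $H(M)$ into each of them.

In \S\ref{transfer} and \S\ref{suff} we assume that $R_0$ is bounded on $L^p$ and that $M$ satisfies $(L_p)$.

\subsection{Passing from $M_0$ to $M$}\label{transfer}
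We isolate the low energy part of $\De^{1/2}$:
$$B=\frac2\pi\int_0^1(1-k^2G_k)\,dk=\frac2\pi\arctan(\De^{-1/2})\,\De^{1/2}.$$
The operator $B_0$ on $M_0$ is defined in the same way. We have $\De^{1/2}-B=m(\De)\,G_1^{1/2}d^*d$, with $m(z)=\frac2\pi(1+1/z)^{1/2}\arctan\sqrt z$. So (b) and \eqref{res} give, for $u\in W^{1,2}(M)$ and $f\in W^{1,2}(M_0)$,
\begin{equation}\label{B}
\begin{gathered}
\|(\De^{1/2}-B)u\|_q\le C\|du\|_q,\qquad\|Bu\|_q\le2\|u\|_q,\\
\|B_0f\|_q\le C\|\De_0^{1/2}f\|_q .
\end{gathered}
\end{equation}

\begin{prop}\label{move}
If $f\in H(M_0)$ and $df\in L^q$, then
$$\|\De^{1/2}(\chi f)\|_{L^q(M)}\le C\|df\|_{L^q(M_0)} .$$
\end{prop}

\begin{proof}
The functions $G_k^0d^*df$ lie in $W^{1,2}\cap W^{1,q}$, and their differentials have $L^q$ norm at most $C\|df\|_q$ by \eqref{res}. By \eqref{limit} they converge to $f$ in $H(M_0)$ as $k\to0$. In view of Fatou's lemma we may therefore assume that $f\in W^{1,2}\cap W^{1,q}$.

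Since $\De_0^{1/2}f=R_0^*df$, the estimate \eqref{s2} gives
\begin{equation}\label{fA}
\|f\|_{L^q(A)}+\|\De_0^{1/2}f\|_q\le C\|df\|_q .
\end{equation}
In particular $\|d(\chi f)\|_q\le C\|df\|_q$. By \eqref{B}, it remains to estimate $B(\chi f)-\chi B_0f$.

Let $g\in C_0^\infty(M)$, and put $u_k=G_k^0f$ and $v_k=G_kg$. Then
$$\int_M\big(B(\chi f)-\chi B_0f\big)g=\frac2\pi\int_0^1k^2I_k\,dk,\qquad I_k=\int\chi u_k\,g-\int f\,\chi v_k .$$
We test the equation of $v_k$ against $\chi u_k$ on $M$, and the equation of $u_k$ against $\chi v_k$ on $M_0$. All the terms without $d\chi$ cancel, and we are left with
$$I_k=\int_{A'}\la d\chi,\,u_k\,dv_k-v_k\,du_k\ra .$$
Now $\De_0u_k=f-k^2u_k$ and $\De v_k=g-k^2v_k$. For $k\le1$, Lemma \ref{cacc} gives
$$|I_k|\le C\big(\|u_k\|_{L^q(A)}+\|f\|_{L^q(A)}\big)\big(\|v_k\|_{L^p(A)}+\|g\|_p\big).$$
Write $k^2\,dk=k^{1+2/p}\cdot k^{2/q}\,dk/k$. By H\"older's inequality for the measure $dk/k$, then \eqref{s4} on $M_0$ and \eqref{s3} on $M$,
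$$\int_0^1k^2|I_k|\,dk\le C\big(\|\De_0^{1/2}f\|_q+\|f\|_{L^q(A)}\big)\|g\|_p .$$
We conclude with \eqref{fA}.
\end{proof}

\begin{lem}\label{green}
If $g\in L^2\cap L^p(M)$ vanishes outside $\Omega$ and $0<k\le1$, then
$$\|dG_kg\|_{L^p(M)}\le C\|g\|_p .$$
\end{lem}

\begin{proof}
Let $v=G_kg$. By \eqref{s1} on $M$ and Lemma \ref{cacc},
$$\|v\|_{L^p(\Omega)}+\|dv\|_{L^p(\{\delta\le1/2\})}\le C\|g\|_p .$$
Regard $\chi v$ as a function on $M_0$. By \eqref{leib},
$$\chi v=G_k^0\big(\chi g-\la d\chi,dv\ra\big)+G_k^0d^*(v\,d\chi).$$
The function $\chi g-\la d\chi,dv\ra$ vanishes outside $A$. The operators $dG_k^0d^*$ and $dG_k^0\one_A=d(G_k^0)^{1/2}\circ(G_k^0)^{1/2}\one_A$ are bounded on $L^p(M_0)$ uniformly in $k$, by \eqref{res} and \eqref{s1}. Hence $\|d(\chi v)\|_p\le C\|g\|_p$. This controls $dv$ on $\{\delta>\frac12\}$.
\end{proof}

\subsection{The Riesz transform on $M$}\label{suff}
Assume in addition $(S_p)$. Let $X$ be a smooth $1$-form with compact support in $M$. We shall prove that $\|R^*X\|_q\le C\|X\|_q$. Define $w\in H(M)$ by $dw=RR^*X$. Then $R^*X=\De^{1/2}w$, and
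\begin{equation}\label{weak}
\forall\varphi\in H(M),\qquad\int_M\la dw,d\varphi\ra=\int_M\la X,d\varphi\ra .
\end{equation}

\emph{Step 1: the estimate near the surgery.} Let $w_k=G_kd^*X$ with $0<k\le1$. The dual form of Lemma \ref{green} is $\|w_k\|_{L^q(\Omega)}\le C\|X\|_q$. Since $\De w_k=-k^2w_k+d^*X$, Lemma \ref{cacc} gives the same bound for $dw_k$ on $\{\delta\le\frac12\}$. By \eqref{limit}, $w_k\to w$ in $H(M)$ as $k\to0$. Fatou's lemma yields
\begin{equation}\label{near}
\|w\|_{L^q(\Omega)}+\|dw\|_{L^q(\{\delta\le1/2\})}\le C\|X\|_q .
\end{equation}

\emph{Step 2: the estimate away from the surgery.} Regard $\chi w$ as an element of $H(M_0)$. Let $f\in C_0^\infty(M_0)$, and let $F\in H(M)$ be given by $(S_p)$. On $\{\delta>\frac12\}$ we have $\chi w=w$ and $F=f$. So \eqref{weak} with $\varphi=F$ gives
\begin{multline*}
\int_{M_0}\la d(\chi w),df\ra=\int_M\la X,dF\ra-\int_{M\cap\{\delta\le1/2\}}\la dw,dF\ra\\
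+\int_{M_0\cap\{\delta\le1/2\}}\la d(\chi w),df\ra .
\end{multline*}
By \eqref{near} and $(S_p)$,
$$\Big|\int_{M_0}\la d(\chi w),df\ra\Big|\le C\|X\|_q\|df\|_p .$$
This extends by density to $f\in W^{1,2}\cap W^{1,p}(M_0)$. We apply it to $f=G_k^0d^*\omega$, where $\omega$ is a smooth compactly supported $1$-form on $M_0$. By \eqref{res}, $\|df\|_p\le C\|\omega\|_p$. By \eqref{limit}, the integral tends to $\int\la d(\chi w),\omega\ra$ as $k\to0$. Hence
\begin{equation}\label{far}
\|d(\chi w)\|_{L^q(M_0)}\le C\|X\|_q .
\end{equation}

\emph{Step 3: conclusion.} Write $w=\chi\cdot(\chi w)+(1-\chi^2)w$. Proposition \ref{move} and \eqref{far} give $\|\De^{1/2}(\chi^2w)\|_q\le C\|X\|_q$. The function $(1-\chi^2)w$ vanishes where $\delta\ge\frac12$. It belongs to $W^{1,2}(M)$, and its $W^{1,q}$ norm is at most $C\|X\|_q$ by \eqref{near}. So \eqref{B} gives $\|\De^{1/2}((1-\chi^2)w)\|_q\le C\|X\|_q$.

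Thus $R^*$ is bounded on $L^q$, and $R$ is bounded on $L^p$.

\subsection{The conditions are necessary}
Suppose now that $R$ is bounded on $L^p(M)$. No hypothesis on $R_0$ is needed in this part. We have already seen that $(L_p)$ holds.

Let $f\in C_0^\infty(M_0)$, and choose $\tilde f\in C_0^\infty(M)$ equal to $f$ near $E$. Define $u\in H(M)$ by $du=RR^*(\one_E\,df)$, and put $w=u-\tilde f$. By (a), $RR^*$ is bounded on $L^p$. Hence
\begin{equation}\label{dw}
\|du\|_{L^p(M)}+\|dw\|_{L^p(E)}\le C\|df\|_{L^p(E)} .
\end{equation}
Moreover $\int\la dw,d\varphi\ra=0$ for every $\varphi\in H(M)$ which vanishes on $M\setminus E$. We claim that
\begin{equation}\label{wA}
\|w\|_{L^p(A)}\le C\|dw\|_{L^p(A)} .
\end{equation}
For $m\ge1$ put
$$w_m=\min(|w|,m),\qquad y=w\,w_m^{p/2-1}\in H(M),\qquad J^2=\int_Aw_m^{p-2}|dw|^2 .$$
The test function $\varphi=\delta^2w\,w_m^{p-2}$ gives
$$\int_M\delta^2w_m^{p-2}|dw|^2\le2\int_A|w|\,w_m^{p-2}|dw|\le2J\|y\|_{L^2(A)} .$$
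We have $|dy|\le\frac p2w_m^{p/2-1}|dw|$, and $\delta=1$ on $E\setminus A$. So \eqref{T} gives
$$\|y\|_{L^2(A)}^2\le C\int_E|dy|^2\le C\big(J^2+J\|y\|_{L^2(A)}\big).$$
All these quantities are finite, so $\|y\|_{L^2(A)}\le CJ$. By H\"older's inequality,
$$\int_Aw_m^p\le\|y\|^2_{L^2(A)}\le C\Big(\int_Aw_m^p\Big)^{1-2/p}\|dw\|_{L^p(A)}^2 .$$
Letting $m\to\infty$ proves \eqref{wA}.

The function $F=u-\chi w\in H(M)$ equals $f$ on $\{\delta\ge\frac12\}$. By \eqref{dw} and \eqref{wA}, $\|dF\|_p\le C\|df\|_{L^p(E)}$. It remains to make its support compact; we may assume $f\ne0$. The function $F$ is in $L^2(\Omega)$, hence in $L^2(M)$. After truncation at the levels $\pm\|f\|_\infty$ it is also in $L^p(M)$. We then multiply it by a compactly supported cut-off function which equals $1$ on the support of $\tilde f$ and has a small enough gradient. This gives $(S_p)$ and finishes the proof of Theorem \ref{main}. \qed

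\section{Connected sums}

\subsection{Proof of Theorem \ref{handles}}
Attaching handles is a surgery with $E=M_0\setminus\bigcup_zB(z,1)$. The collar is the union of the annuli $A_z=B(z,2)\setminus B(z,1)$, and $\Omega$ is a union of cylinders $\mathbb S^{n-1}\times(-2,2)$. Conversely, $M_0$ is obtained from $M$ by a surgery with the same set $E$, whose modified region is $\bigcup_zB(z,2)$.

By the uniformity assumptions, both modified regions have $\lambda_1>0$. Interpolating with the standard metrics, we can also embed both of them isometrically in manifolds of bounded curvature, which are disjoint unions of cylinders or of copies of $\R^n$. By \cite{Ba} and Lemma \ref{local}, $(L_p)$ holds on $M$ if and only if it holds on $M_0$.

The Poincar\'e inequalities on the annuli, on the balls and on the cylinders hold with uniform constants. Let $f$ be a smooth compactly supported function on $M_0$ or on $M$. We reflect $f-f_z$ across $\partial B(z,1)$ and cut off. This extends $f|_E$ to a compactly supported Lipschitz function $\hat f$ on $M_0$ such that
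\begin{equation}\label{ext}
\hat f=f_z\ \text{ on }B(z,\tfrac12),\qquad\int_{M_0}|d\hat f|^r\le C\int_E|df|^r\quad(r=2,p).
\end{equation}

Suppose $\tau_2(Z)<\infty$. Applying this to $\hat f$, we get $\sum_z|f_z|^2\le C\int_E|df|^2$. With the Poincar\'e inequality on the annuli this gives \eqref{T}. So both surgeries are transient.

By \eqref{ext}, the surgery from $M$ to $M_0$ satisfies $(S_p)$. By Theorem \ref{main}, boundedness of the Riesz transform on $L^p(M)$ therefore implies boundedness on $L^p(M_0)$.

For the surgery from $M_0$ to $M$, condition $(S_p)$ is equivalent to \eqref{pairs}. Indeed, if $F$ is as in $(S_p)$, then $F_z=f_z$, and the Poincar\'e inequality on the cylinders gives \eqref{pairs}. If \eqref{pairs} holds, we take $F=\hat f$ outside the tubes and interpolate linearly between $f_x$ and $f_y$ along each tube. Theorem \ref{main} now gives the first assertion of i).

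Clearly $\tau_p(Z)<\infty$ implies \eqref{pairs}. If the two feet of every handle lie on different components, the converse follows by applying \eqref{pairs} to the restriction of $f$ to each component and summing.

Part ii) follows from i) and the next lemma.

\begin{lem}\label{p2}
Suppose that the Riesz transform is bounded on $L^p(M_0)$, and let $Z\subset M_0$ be admissible. There is a constant $C$ such that
$$\forall Y\subset Z,\qquad\tau_2(Y)\le C\big(1+\tau_p(Y)\big)^{2/p}.$$
\end{lem}

\begin{proof}
Assume $\tau_p(Y)<\infty$. Put $t=(1+\tau_p(Y))^{2/p}$ and $D=\bigcup_{z\in Y}B(z,2)$. By the Poincar\'e inequality on the balls, $\int_D|g|^p\le Ct^{p/2}\int|dg|^p$ for $g\in W^{1,p}$.

Let $0\le\varphi\le1$ be Lipschitz with compact support, and put $g=(1+t\De_0)^{-1}\varphi$. Then $0\le g\le1$ and $|\De_0g|\le1/t$. So $|G^0_k\De_0g|\le\min(1,t^{-1}k^{-2})$, and integration in $k$ gives $|\De_0^{1/2}g|\le2t^{-1/2}$. By the spectral theorem,
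$$\|\varphi-g\|_2^2\le t\|d\varphi\|_2^2,\qquad\|\De_0^{1/2}g\|_2\le\|d\varphi\|_2 .$$
Since $|\varphi-g|\le1$ and $dg=R_0\De_0^{1/2}g$, we obtain
$$\int_D\varphi^p\le C\|\varphi-g\|_p^p+Ct^{p/2}\|\De_0^{1/2}g\|_p^p\le Ct\|d\varphi\|_2^2 .$$
We finish with Maz'ya's truncation argument. For $f\in C_0^\infty(M_0)$ and $j\in\mathbb Z$, the choice $\varphi=\min(1,(2^{-j}|f|-1)_+)$ gives
$$4^j\vol\big(D\cap\{|f|\ge2^{j+1}\}\big)\le Ct\int_{\{2^j<|f|<2^{j+1}\}}|df|^2 .$$
Summing over $j$ yields $\int_Df^2\le Ct\int|df|^2$. Hence $\tau_2(Y)\le Ct$.
\end{proof}

\subsection{Proof of Theorem \ref{capacity}}
Theorem \ref{handles} ii) shows that i) implies ii), and iii) is a special case of ii). Suppose that $\tau_p(Z)=\infty$. We shall find $Y\subset Z$ with
\begin{equation}\label{Y}
\tau_2(Y)<\infty,\qquad\tau_p(Y)=\infty .
\end{equation}
By Theorem \ref{handles} i), the Riesz transform is then unbounded on $L^p(N\#_YN)$, so iii) fails.

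If $\tau_p(\{z\})=\infty$ for some $z$, we take $Y=\{z\}$. So assume that $\tau_p$ is finite on points. It is subadditive, and its value on a set is the supremum of its values on finite subsets. Hence, outside any finite subset of $Z$, there are finite sets on which $\tau_p$ is finite and arbitrarily large.

Put $a=\sup_z\tau_2(\{z\})$. Since $a<\infty$, $N$ is non-parabolic. Let $h_z\in H(N)$ represent the linear form $f\mapsto f_z$. It is the Green potential of a non-negative function, so
$$\Gamma_{xy}:=\int\la dh_x,dh_y\ra=(h_x)_y\ge0,\qquad\Gamma_{xx}\le a .$$
The number $\tau_2(Y)$ is the norm on $\ell^2(Y)$ of the Gram matrix $\Gamma_Y=(\Gamma_{xy})_{x,y\in Y}$.

\emph{Thinning a finite set.} We use the paving argument for non-negative matrices of \cite{BHKW}. Let $V\subset Z$ be finite, and let $m=\lfloor\tau_2(V)\rfloor+1$. The vector $b=\sum_{j\ge0}m^{-j}\Gamma_V^j\one$ has positive entries, and $\Gamma_Vb\le mb$. Among the partitions of $V$ into $m$ classes, possibly empty, choose one which minimises the sum of $\Gamma_{xy}b_xb_y$ over the pairs $x\ne y$ lying in the same class. Moving a point $x$ to another class cannot decrease this sum. So, if $V'$ is the class of $x$,
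$$\sum_{y\in V'\setminus\{x\}}\Gamma_{xy}b_y\le\frac1m\sum_{y\in V\setminus\{x\}}\Gamma_{xy}b_y\le b_x .$$
By Schur's test, every class satisfies $\tau_2(V')\le a+1$. By subadditivity and Lemma \ref{p2}, one of the classes satisfies
$$\tau_p(V')\ge\frac{\tau_p(V)}m\ge\frac{c\,\tau_p(V)}{(1+\tau_p(V))^{2/p}} .$$
Since $p>2$, the right side tends to infinity with $\tau_p(V)$. Thus, outside any finite subset of $Z$, there are finite sets with $\tau_2\le a+1$ and with $\tau_p$ arbitrarily large.

\emph{Assembling the pieces.} We choose inductively disjoint finite sets $V_j\subset Z$ with $\tau_2(V_j)\le a+1$ and $\tau_p(V_j)\ge j$, as follows. Given $Y_{j-1}=V_1\cup\dots\cup V_{j-1}$ and $\eps>0$, approximate each $h_x$, $x\in Y_{j-1}$, within $\eps$ in $H(N)$ by a function in $C_0^\infty(N)$. Only finitely many balls $B(z,2)$ meet the supports of these functions, and we take $V_j$ disjoint from their centres and from $Y_{j-1}$. Then
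$$\forall x\in Y_{j-1},\qquad\sum_{y\in V_j}\Gamma_{xy}^2\le\tau_2(V_j)\,\eps^2\le(a+1)\eps^2 .$$
We choose $\eps$ so small that the sum of these bounds over $x\in Y_{j-1}$ is at most $2^{-j}$.

Let $Y=\bigcup_jV_j$. The matrix $\Gamma_Y$ is the sum of a block diagonal matrix of norm at most $a+1$ and of a Hilbert--Schmidt matrix. Moreover $\tau_p(Y)\ge j$ for every $j$. This proves \eqref{Y}. \qed

\subsection{The case of nilpotent Lie groups}
We now prove Corollary \ref{nil}. On $N$ the Riesz transform is bounded on every $L^p$, $1<p<\infty$ \cite{Al}. The balls of radius $\rho\ge1$ have volume comparable to $\rho^\nu$ and satisfy the scale invariant Poincar\'e inequalities \cite{SC}. Let $f\in C_0^\infty(N)$ and $2\le r<\infty$. Comparing the means of $f$ on the successive balls $B(z,2^j)$, we get
$$|f_z|\le C\sum_{j\ge1}2^j\Big(2^{-j\nu}\int_{B(z,2^j)}|df|^r\Big)^{1/r}.$$
For fixed $j$, each point lies in at most $n_Z(2^j)$ of these balls. Minkowski's inequality in $\ell^r(Z)$ gives the upper bound in
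\begin{equation}\label{count}
c\,\sup_{j\ge1}\big(2^{j(r-\nu)}n_Z(2^j)\big)^{1/r}\le\tau_r(Z)^{1/r}\le C\sum_{j\ge1}\big(2^{j(r-\nu)}n_Z(2^j)\big)^{1/r}.
\end{equation}
The lower bound comes from a cut-off function equal to $1$ on $B(x,2^j+2)$, supported in $B(x,2^{j+2})$, with gradient at most $C2^{-j}$.

So $\tau_r(Z)<\infty$ for $2\le r<\nu-s$, and in particular for $r=2$. If $n_Z(\rho)\ge c\rho^s$, then $\tau_p(Z)=\infty$ for $p>\nu-s$. Part i) follows from Theorem \ref{handles}, and from (a) when $p\le2$.

For part ii) we must decide when \eqref{pairs} holds. If the distances between paired points are bounded, it follows from the Poincar\'e inequality on balls of a fixed radius centred on $Z$, which have bounded overlap. Suppose that these distances are unbounded. Since $p\ge\nu$, a logarithmic cut-off gives a function in $C_0^\infty(N)$ which equals $1$ on a ball of radius $2$ and has arbitrarily small $p$-energy. We translate it to one foot $x$ of a handle whose other foot $y$ is far enough. Then $f_x=1$ and $f_y=0$, so \eqref{pairs} fails. \qed

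\medskip
Since there is no loss in the exponent, our results also apply at the end point of the range, and this range need not be open. Let $2<p_0<n$. Choose $J\subset\mathbb N$ such that
$$n\,\#\big(J\cap[0,j)\big)=(n-p_0)j-2p_0\log_2(j+1)+O(1).$$
Let $Z\subset\R^n$ be the set of the points $8x$, where $x\in\mathbb N^n$ and the binary digits of the coordinates of $x$ vanish outside $J$. Then $n_Z(2^j)\simeq2^{(n-p_0)j}j^{-2p_0}$. By \eqref{count}, $\tau_p(Z)$ is finite for $2\le p\le p_0$ and infinite for $p>p_0$. By Theorem \ref{handles} and (a), the Riesz transform of $\R^n\#_Z\R^n$ is bounded on $L^p$ for $1<p\le p_0$ and unbounded for $p>p_0$.

\end{document}
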